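# Threshold Circuits of Nearly Logarithmic Depth from Locally Consistent Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

Each of $k$ parties holds at most $n$ elements of a universe of size $kn+1$. They must deterministically agree on an element that nobody holds. Two parties can do this with $O(\log n)$ bits. For every fixed $k\ge3$, the best known bound was the $O(\log^2 n)$ of binary search. We give a protocol with $O(\log n\log\log n)$ bits, which is optimal up to the $\log\log n$ factor.

As a consequence, the threshold function "$n+1$ out of $kn+1$" has explicit polynomial-size circuits of depth $O(\log n\log\log n)$ made only of "$2$ out of $k+1$" gates. This nearly answers a question of Cohen et al. (2013) and improves the $O(\log^2 n)$ depth of Kozachinskiy and Podolskii (2020). Whether depth $O(\log n)$ is possible remains open.

The proof adapts the axiomatic approach to approximate counting of Chen, Li, Oliveira, and Williams (2026). The parties' counts are required only to be locally consistent, and a misleading count is converted into progress.

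## 1 Introduction

### 1.1 Overview

Let $\mathsf{THR}^b_a$ be the function on $b$ bits that outputs $1$ if and only if at least $a$ of them are $1$. A *$k$-circuit* is a circuit made of $\mathsf{THR}^{k+1}_2$ gates and variables, without constants or negations. We study the following question.

> What is the least depth of a $k$-circuit for $\mathsf{THR}^{kn+1}_{n+1}$?

The question comes from secure multiparty computation. Building on Hirt and Maurer [HM00], Cohen et al. [CDI+13] turn a protocol for a constant number of parties into one for many parties by composing it along such a circuit. The overhead is exponential in the depth. The case $k=2$ corresponds to an honest majority, and $k=3$ to fewer than a third of the parties being actively corrupted.

For $k=2$, depth $O(\log n)$ follows from Valiant's probabilistic method [Val84]. Kozachinskiy and Podolskii [KP20] made it explicit using the AKS sorting network [AKS83].

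Neither method is known to extend to $k\ge3$. Cohen et al. gave an explicit construction of logarithmic depth that is correct when the fraction of ones is $\Omega(1/\sqrt{\log n})$ away from $1/k$. Kozachinskiy and Podolskii obtained depth $O(\log^2 n)$ for the exact function. They also showed that the optimal depth equals, up to a constant factor, the deterministic communication complexity of the following game.

**The missing element game.** Let $N=kn+1$. Party $i\in[k]$ receives $z^i\in\{0,1\}^N$ with at most $n$ ones. The parties broadcast bits and must find a coordinate $j$ with $z^1_j=\dots=z^k_j=0$.

Binary search solves this game with $O(\log N)$ rounds of $O(k\log N)$ bits each. To our knowledge, no $o(\log^2 n)$ bound was known for any fixed $k\geq 3$, even a non-explicit one.

### 1.2 Main Contributions

**Theorem 1.1 (Finding a Missing Element).** *For all $k\ge2$ and $n\ge1$, the missing element game has a deterministic protocol with*
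$$O\big(k\log N\cdot(\log\log N+\log k)\big)$$
*bits of communication.*

Every coordinate is the only answer for some input, so $\log N$ bits are necessary. For fixed $k$, the theorem therefore determines the complexity up to a factor $O(\log\log n)$.

**Theorem 1.2 (Thresholds from Thresholds).** *For every fixed $k\ge2$, a $k$-circuit for $\mathsf{THR}^{kn+1}_{n+1}$ of size $n^{O(1)}$ and depth $O(\log n\log\log n)$ can be constructed in time $n^{O(1)}$.*

Unfolding the circuit gives formulas of size $n^{O(\log\log n)}$, in place of $n^{O(\log n)}$. The overhead of the composition method of [CDI+13] at the optimal corruption threshold drops in the same way. If a small gap around the threshold is allowed, the formulas have polynomial size.

**Corollary 1.3 (Logarithmic Depth with a Small Gap).** *Fix $k\ge2$. Given any $N$ and $1/N\le\varepsilon\le1/(4k)$, one can construct in time $N^{O(1)}$ a $k$-circuit on $N$ variables of depth*
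$$O\big(\log N+\log(1/\varepsilon)\log\log(1/\varepsilon)\big)$$
*that outputs $0$ if the fraction of ones is at most $1/k-\varepsilon$, and $1$ if it is at least $1/k+\varepsilon$. In particular, the depth is $O(\log N)$ for $\varepsilon=N^{-1/\log\log N}$.*

These results fall short of logarithmic depth for the exact function.

**Open Problem 1.** Can the factor $\log\log n$ be removed for $k=3$?

### 1.3 Techniques

**Counting by axioms.** Chen, Li, Oliveira, and Williams [CLOW26] replace the correctness of an approximate counter by local requirements: a boundary condition, consistency between precisions, and consistency under splitting. From these they prove an averaging argument, by repeatedly moving to a part with a good estimate. Their witnessing theorem runs such arguments on an estimator that may be wrong, and extracts something useful, a predictor, from a failure.

We follow the same plan. The missing element game is an averaging argument: the universe has more positions than occupied slots, and we want a single position with such a *surplus*. We use cheap estimates that may be wrong, and we extract a larger surplus from every failure.

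**Dropping the leading digits.** The surplus of an interval is a sum of $k$ numbers, one known to each party. These numbers can be large while their sum is small, which is why a step of binary search is expensive.

If the current surplus is about $c$, our parties send only a few binary digits around position $\log c$. This reveals the surplus of each part approximately, and only modulo some $M$. The search proceeds as if the omitted leading digits of the sum were zero.

**Progress from a wrong estimate.** Suppose that the search has moved from $I$ to $J\subseteq I$, and that a later measurement with a larger modulus finds the surplus of $J$ to be negative. Both measurements agree modulo $M$, so the new value is $-\Omega(M)$. By consistency under splitting, a part of $I\setminus J$ has surplus $\Omega(M)$, which is much larger than $c$.

We therefore measure progress by the potential $c/|I|^2$. It grows when the interval shrinks, and it also grows when an error is exposed.

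To gain about $g$ in the logarithm of the potential, we run a procedure that gains $g/2$ twice, and check each result on $O(g)$ digits. The cost satisfies $T(g)\le2T(g/2)+O(g)$. A total gain of $O(\log N)$ suffices.

### 1.4 Related Work

**Games and threshold circuits.** The correspondence between depth and communication is due to Karchmer and Wigderson [KW90], and its multiparty form to [KP20]. Lemma 4.1 is a version of the simulation in [KP20]. We include a proof because our protocols may end by rejecting a party.

**Searching with partial information.** Brodal and Husfeldt [BH96] use partial counts to find an element of the symmetric difference of two sets of different sizes with $O(\log n)$ bits. There a discrepancy of either sign is a solution, whereas we need a positive one. Proceeding tentatively and checking later is familiar from interactive coding [Sch92] and noisy binary search [FRPU94].

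**Elementary circuits for majority.** Dobrokhotova-Maikova, Kozachinskiy, and Podolskii [DKP24] give explicit monotone circuits for majority of depth $O(\log^{5/3}n)$ that avoid AKS. The case $k=2$ of Theorem 1.2 gives depth $O(\log n\log\log n)$ without expanders or randomness.

## 2 Reports and Their Axioms

### 2.1 Notation

Logarithms are binary, and a *power of two* may have a negative exponent. We write $\|a\|_M$ for the distance from $a$ to $M\mathbb Z$. Fix
$$B=2^7,\qquad \theta=2^{-8},\qquad K=\text{the least power of two that is at least }2^9k .$$
Thus $B\theta=1/2$, $\;kB/K\le1/4$, and $k/K\le\theta/2$.

**Surplus.** Let $N=kn+1$, and let $Z$ be the set of vectors in $\{0,1\}^N$ with at most $n$ ones. We identify coordinate $j\in\{0,\dots,N-1\}$ with the *cell* $[j,j+1)$. An *interval* is a nonempty half-open real interval $I\subseteq[0,N)$, and $|I|$ is its length. For $z\in Z$, define
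$$\sigma_z(I)=\sum_j(1-kz_j)\cdot\big|I\cap[j,j+1)\big|. \tag{2.1}$$
This function is additive and satisfies $|\sigma_z(I)|\le k|I|$. Moreover, $\sigma_z([0,N))$ is an integer between $1$ and $N$.

**Refereed protocols.** Each party has an honest strategy that depends on its input, but it may send arbitrary bits. A referee sees only the messages. Every execution ends with a verdict, either "output $j$" or "reject $i$".

**Definition 2.1 (Soundness).** A refereed protocol is *sound* if the following holds whenever a party $i$ is honest for some $z\in Z$, whatever the other parties do. The verdict is not "reject $i$", and if it is "output $j$", then $z_j=0$.

When all parties are honest, a sound protocol solves the missing element game.

### 2.2 The Axioms

Let $u<M$ be powers of two. A *$(u,M)$-report* is an element of $u\mathbb Z/M\mathbb Z$. We call $u$ its *unit* and $M$ its *modulus*. Sending it takes $\log(M/u)$ bits. The honest report on $I$ for input $z$ is
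$$u\lfloor\sigma_z(I)/u\rfloor \bmod M .$$

If $u\le u'<M'\le M$, a $(u,M)$-report $x$ can be *coarsened* to the $(u',M')$-report $u'\lfloor x/u'\rfloor\bmod M'$. This needs no communication, and it takes honest reports to honest reports.

At specified points the referee tests instances of the following axioms, separately for each party. If a test fails, the protocol stops and rejects that party.

- **Local Consistency.** Suppose that $I$ is partitioned into $t\le B$ intervals. If $x$ is a $(u,M)$-report on $I$, and $x_1,\dots,x_t$ are $(u',M)$-reports on the parts with $u'\le u$, then
$$\Big\|x-\sum_s x_s\Big\|_M\le Bu .$$

- **Precision Consistency.** If $x$ is a $(u,M)$-report and $x'$ is a $(u',M')$-report on the same interval, with $u\le u'$ and $M\ge M'$, then $\|x-x'\|_{M'}\le u'$.

- **Boundary.** An announced exact value $t$ for an interval $I$ satisfies $|t|\le k|I|$. It also satisfies $\|t-x\|_M\le u$ for the party's $(u,M)$-report $x$ on $I$. If the party announces its bits in all cells that meet $I$, then $t$ equals the value given by (2.1).

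An honest party passes every test, since rounding down to unit $u$ changes a number by an amount in $(-u,0]$.

### 2.3 Certificates

**Definition 2.2 (Certificate).** A *certificate* $(I,c,M)$ consists of an interval $I$, powers of two $c$ and $M$, and one $(c/K,M)$-report on $I$ for each party. The sum of the reports must be congruent modulo $M$ to a number $X$ with
$$c\le X<4c\qquad\text{and}\qquad X\le(1-\theta)M .$$
Its *scale* is $c$, and its *potential* is $c/|I|^2$.

A certificate does not imply that the true surplus of $I$ is positive, even if everyone is honest. We will use only the next three lemmas, none of which assumes honesty.

**Lemma 2.3 (Rounding).** *Suppose that the parties' $(u,M)$-reports on $I$ sum to $y$ modulo $M$, where $0<y\le(1-\theta)M$. Let $c$ be the power of two with $y/4<c\le y/2$. If $u\le c/K$, then coarsening to unit $c/K$ gives a certificate $(I,c,M)$. Moreover, if $y\ge b$ for a power of two $b$, then $c\ge b/2$.*

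*Proof.* We have $2c\le y<4c$. Coarsening lowers the sum by an amount between $0$ and $kc/K\le c$, so the new sum satisfies Definition 2.2. For the last claim, $c$ is a power of two greater than $b/4$. ∎

We call this operation *certifying* $I$.

To *split* a certificate $(I,c,M)$, the referee names a partition of $I$ into $t\le B$ intervals and a unit $u\le c/K$. Every party sends a $(u,M)$-report on each part. The referee tests Local Consistency against that party's report in the certificate. The *value* $y_s$ of part $s$ is the representative in
$$(-\theta M,\ (1-\theta)M]$$
of the sum of the $k$ reports on it.

**Lemma 2.4 (Splitting).** *If $M\ge16c$ and nobody is rejected, then $\sum_s y_s\ge c/2$.*

*Proof.* Add Local Consistency over the parties. The total error is at most $kBc/K\le c/4$, so $\sum_s y_s$ is congruent modulo $M$ to some $X'\in[c/2,5c]$. On the other hand,
$$\sum_s y_s>-B\theta M=-M/2>X'-M .$$
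Hence $\sum_s y_s\ge X'$. ∎

The last lemma says that a certificate can be wrong about the sign only by a large amount.

**Lemma 2.5 (Dichotomy).** *Let $(J,d,M)$ be a certificate with reports $x_1,\dots,x_k$. If a real number $y$ satisfies $\|y-\sum_i x_i\|_M\le kd/K$, then*
$$y\ge d/2\qquad\text{or}\qquad y\le-\theta M/2 .$$

*Proof.* The reports sum modulo $M$ to some $X\in[d,(1-\theta)M]$. The error $kd/K\le\theta d/2$ is at most both $d/2$ and $\theta M/2$. So $y$ is congruent modulo $M$ to a number $X'\in[d/2,(1-\theta/2)M]$. Either $y\ge X'$ or $y\le X'-M$. ∎

## 3 The Protocol

### 3.1 Increasing the Potential

For $\ell\ge0$, put
$$g_\ell=2^\ell+4,\qquad v_\ell=13\cdot2^\ell-4,\qquad w_\ell=2^{\ell+4}.$$
These parameters satisfy
$$g_{\ell+1}=2(g_\ell-2),\quad v_{\ell+1}=2(v_\ell+2),\quad w_\ell\ge g_\ell+9,\quad w_{\ell+1}\ge w_\ell+g_{\ell+1}. \tag{3.1}$$
The *$\ell$-grid* of an interval is the set of endpoints of its partition into $B^{2^\ell}$ equal parts.

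**Lemma 3.1 (Boosting Lemma).** *For every $\ell\ge0$ there is a procedure $\mathsf{Boost}_\ell$ that starts from a certificate $(I,c,M)$ with $M=2^{w_\ell}c$ and uses $O(k2^\ell(\ell+\log k))$ bits. It either rejects a party that violates an axiom, or returns a certificate $(I',c',M)$ with $I'\subseteq I$ such that:*

1. *$c'/|I'|^2\ge2^{g_\ell}\,c/|I|^2$;*
2. *$c'\ge2^{-v_\ell}c$;*
3. *the endpoints of $I'$ lie on the $\ell$-grid of $I$.*

*Proof.* We use induction on $\ell$ and assume that nobody is rejected. Ties are broken in favor of the leftmost part.

**Base case.** Split the certificate into $B$ equal parts with unit $u=2^{-9}c/K$. By Lemma 2.4, the largest value is at least $c/(2B)=2^{-8}c$. Certify that part.

Its scale satisfies $c'\ge2^{-9}c$, so $u\le c'/K$ and Lemma 2.3 applies. The potential grows by a factor of at least $2^{-9}B^2=2^5$. Since $g_0=5$ and $v_0=9$, all three properties hold.

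**Induction case.** The procedure $\mathsf{Boost}_{\ell+1}$ maintains a current certificate $(H,a,M)$, initially $(I,c,M)$. It performs the following round twice, but stops early if $a\ge2^{g_{\ell+1}}c$. It then returns the current certificate.

> **Step 1.** Let $M'=2^{w_\ell}a$. Reduce the current reports modulo $M'$ and run $\mathsf{Boost}_\ell$ on $(H,a,M')$. Let $(J,d,M')$ be the result.
>
> **Step 2.** Split $(H,a,M)$ into $J$ and the at most two intervals that make up $H\setminus J$, with unit $u=2^{-v_\ell-2}a/K$. Test Precision Consistency between each party's new report on $J$ and its report in $(J,d,M')$.
>
> **Step 3.** If the value $y_J$ of $J$ is at least $d/2$, certify $J$. Otherwise, certify the part with the largest value. The result is the new current certificate.

*The round is well defined.* At the start of a round we have $a<2^{g_{\ell+1}}c$, so (3.1) gives $M'\le M$. Since $M'\ge2^{16}a$, the reduced reports form a certificate, and Lemma 2.4 applies in Step 2.

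By the induction hypothesis, $d\ge2^{-v_\ell}a$, so $u\le d/K$. Adding Precision Consistency over the parties shows that $y_J$ satisfies the hypothesis of Lemma 2.5 for $(J,d,M')$. There are thus two cases.

*Case 1: $y_J\ge d/2$.* The new interval is $J$, and the new scale is at least $d/4\ge2^{-v_\ell-2}a$. By the induction hypothesis, the new potential is at least
$$\frac{d}{4|J|^2}\ \ge\ 2^{g_\ell-2}\frac{a}{|H|^2}.$$

*Case 2: $y_J\le-\theta M'/2$.* By Lemma 2.4, the values of the parts have positive sum. So one of the at most two other parts has value at least $\theta M'/4=2^{w_\ell-10}a$. By (3.1), the new scale is at least
$$2^{w_\ell-11}a\ \ge\ 2^{g_\ell-2}a .$$
The new interval lies in $H$, so the potential again grows by a factor of at least $2^{g_\ell-2}$.

In both cases the new scale is at least $2^{-v_\ell-2}a=Ku$. This justifies the use of Lemma 2.3 in Step 3.

*The three properties.* If the procedure stops early, Property 1 holds because the scale has grown by a factor of at least $2^{g_{\ell+1}}$ and the interval has not grown. Otherwise, it follows from the two rounds and (3.1).

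Each round lowers the scale by a factor of at most $2^{v_\ell+2}$, which gives Property 2.

The endpoints produced by a round lie on the $\ell$-grid of $H$. If the endpoints of $H$ lie on the $\ell$-grid of $I$, then the $\ell$-grid of $H$ is contained in the $(\ell+1)$-grid of $I$. This gives Property 3.

**Communication.** Let $T_\ell$ be the cost of $\mathsf{Boost}_\ell$. We have $T_0=O(k\log k)$. At the start of either round, $a\ge2^{-v_\ell-2}c$. Hence each report in Step 2 has length
$$\log(M/u)\le w_{\ell+1}+2(v_\ell+2)+\log K=O(2^\ell+\log k).$$
At most $6k$ such reports are sent. Therefore
$$T_{\ell+1}\le2T_\ell+O\big(k(2^\ell+\log k)\big),$$
which gives $T_\ell=O(k2^\ell(\ell+\log k))$. ∎

### 3.2 Finding a Missing Element: Proof of Theorem 1.1

We construct a sound refereed protocol. Let $L$ be the least integer with
$$2^{2^L}\ge2k^2N^2 .$$
Since $k<N$, we have $2^L=O(\log N)$.

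**Step 1: The initial certificate.** Each party announces an integer in $[1,N]$ and is rejected if its message is out of range. The honest value is $\sigma_z([0,N))$.

Let $y\ge2$ be the sum. Let $c\ge1$ be the power of two in $(y/4,y/2]$, and put $M=2^{w_L}c$. Viewing the announcements as $(1/K,M)$-reports, we obtain a certificate $([0,N),c,M)$ from Lemma 2.3.

**Step 2: Boosting.** Run $\mathsf{Boost}_L$. Unless a party is rejected, this gives a certificate $(J,d,M)$ with
$$d/|J|^2\ \ge\ 2^{g_L}/N^2\ \ge\ 2k^2. \tag{3.2}$$

**Step 3: An exact measurement.** Each party $i$ announces an exact value $t_i$ for $J$. By Property 3, the honest value is a multiple of $B^{-2^L}$ of absolute value at most $kN$, so $O(\log N)$ bits suffice. The referee tests the first two conditions of the Boundary axiom.

The sum $t=\sum_i t_i$ satisfies $|t|\le k^2|J|$ and the hypothesis of Lemma 2.5. The negative alternative of that lemma is impossible, because
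$$\theta M/2\ \ge\ 2^{w_L-9}\ \ge\ 2^{2^L}\ >\ k^2N .$$
Hence $0<d/2\le t\le k^2|J|$. Together with (3.2), this gives
$$2k^2|J|^2\le d\le2k^2|J| ,$$
so $|J|\le1$.

**Step 4: The output.** The interval $J$ meets at most two cells. Each party $i$ announces its bit $b_{ij}$ for each such cell $j$, and the referee tests the last condition of the Boundary axiom. If all tests pass, then
$$0<t=k\sum_j\Big(1-\sum_i b_{ij}\Big)\cdot\big|J\cap[j,j+1)\big| .$$
So one of these cells has $b_{ij}=0$ for all $i$. The referee outputs the first such cell.

**Wrapping up.** Every report attributed to an honest party is an honest report, so that party is never rejected. The bit it announces at the output coordinate is its true bit. The protocol is therefore sound. Its cost is $T_L+O(k\log N)$, which is the claimed bound. ∎

### 3.3 The Number of Configurations

To obtain circuits of polynomial size, we show that the referee can forget most of the messages.

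A *protocol graph* is a layered directed graph with one root. Each nonterminal node has an owner in $[k]$ and two outgoing edges, labeled $0$ and $1$. The owner's honest bit depends only on the node and its input. The nodes of the last layer carry verdicts.

**Lemma 3.2.** *For fixed $k$, the protocol above has a protocol graph of size $N^{O(1)}$ and depth $O(\log N\log\log N)$. The graph can be constructed in time $N^{O(1)}$.*

*Proof.* At any time, at most one call of $\mathsf{Boost}_\ell$ is active for each $\ell\le L$. Such a call stores its current certificate, the result of its latest subcall, the messages of the split in progress, and its position in the procedure.

We store these data relative to the call's input $(I,c,M)$.

- An interval is given by two points on the $\ell$-grid of $I$.
- A scale is given by the logarithm of its ratio to $c$, an integer in $[-v_\ell,w_\ell]$.
- A report is given by its $O(2^\ell)$ binary digits.

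So the call needs $O(2^\ell)$ bits. Its input is determined by its caller's data. The outer routine needs $O(\log N)$ bits, and hence a whole configuration has
$$O(\log N)+\sum_{\ell\le L}O(2^\ell)=O(\log N)$$
bits.

A configuration determines the next speaker and the quantity to be reported. Its two successors are computable in polynomial time. Take the reachable configurations as nodes, together with a count of the bits sent. Finally, pad short executions with ignored bits so that all verdicts lie in one layer. ∎

## 4 From Protocols to Threshold Circuits

Throughout this section, $k$ is fixed.

### 4.1 The Simulation

**Lemma 4.1 (after [KP20]).** *Given a sound protocol graph of size $S$ and depth $D$, one can construct in time $S^{O(1)}$ a $k$-circuit of depth $O(D)$ that outputs $0$ on every $z\in Z$.*

*Proof.* Call $z\in Z$ *$i$-consistent* with a node if party $i$ is honest for $z$ along some path from the root to that node.

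An *array* $V=(v_\pi)$ assigns a node to each function $\pi:[k]\to[k]$, with all nodes in the same layer. For $a\in[k]$, let
$$Y_a(V)=\{z\in Z:\ z\text{ is $i$-consistent with }v_\pi\text{ for all }\pi,i\text{ with }\pi(i)=a\}.$$
Working backwards through the layers, we construct for each array a circuit $C_V$ that vanishes on $\bigcup_aY_a(V)$. This suffices, because $Y_a(V)=Z$ when every entry of $V$ is the root.

**The last layer.** Start with $A=[k]$. We maintain that $Y_a(V)$ is empty for every $a\notin A$. Choose $\pi$ with image $A$.

- If $v_\pi$ rejects $i$, then soundness shows that $Y_{\pi(i)}(V)$ is empty. Remove $\pi(i)$ from $A$ and repeat.
- If $v_\pi$ outputs $j$, then soundness shows that $z_j=0$ on $Y_a(V)$ for every $a\in A$. Let $C_V$ be the variable $z_j$.

If $A$ becomes empty, let $C_V$ be any variable.

**Earlier layers.** A *type* is a pair $(a,\beta)$, where $a\in[k]$ and $\beta$ assigns a bit to each function $\pi$. We say that $z$ has this type if $z\in Y_a(V)$ and, for every $\pi$, the honest bit for $z$ at $v_\pi$ is $\beta(\pi)$. There are $r=k2^{k^k}$ types, and every element of $\bigcup_aY_a(V)$ has at least one.

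For every set $T$ of at least $k$ types, we construct a circuit $C_{V,T}$ that vanishes on all vectors with a type in $T$.

First let $T=\{(a_1,\beta_1),\dots,(a_k,\beta_k)\}$. We define an array $V'$ in the next layer. Given $\pi$, put $\rho(i)=a_{\pi(i)}$, and let $o$ be the owner of $v_\rho$. Let $v'_\pi$ be the successor of $v_\rho$ along the bit $\beta_{\pi(o)}(\rho)$.

Suppose that $z$ has type $(a_b,\beta_b)$ and that $\pi(i)=b$. Then $\rho(i)=a_b$, so $z$ is $i$-consistent with $v_\rho$. The edge to $v'_\pi$ either belongs to another party or carries the honest bit for $z$. Hence $z\in Y_b(V')$, and we may take $C_{V,T}=C_{V'}$.

If $|T|>k$, choose distinct types $\tau_0,\dots,\tau_k\in T$ and put
$$C_{V,T}=\mathsf{THR}^{k+1}_2\big(C_{V,T\setminus\{\tau_0\}},\dots,C_{V,T\setminus\{\tau_k\}}\big).$$
On a vector with a type in $T$, at most one input of this gate is $1$, so the gate outputs $0$.

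Let $C_V=C_{V,T}$, where $T$ is the set of all types. Each array adds at most $2^r$ gates and depth at most $r$. There are at most $S^{k^k}$ arrays, which gives the stated bounds. ∎

### 4.2 The Exact Threshold: Proof of Theorem 1.2

Lemmas 3.2 and 4.1 give a $k$-circuit $C$ of the required size and depth that vanishes on $Z$. It remains to show that $C$ outputs $1$ elsewhere.

We use the following property of $k$-circuits [CDI+13]: any $k$ vectors on which the circuit vanishes have a common zero coordinate. Indeed, if a gate is $0$ on all $k$ vectors, then each vector sets at most one of its $k+1$ inputs to $1$. So some input is $0$ on all of them. Repeating this leads to a variable.

Suppose that $C(z)=0$ and that $z$ has at least $n+1$ ones. Then $z$ has at most $(k-1)n$ zero coordinates. These can be covered by the ones of $k-1$ vectors from $Z$. Together with $z$, they form $k$ vectors on which $C$ vanishes but which have no common zero coordinate. This is a contradiction. ∎

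### 4.3 Thresholds with a Gap: Proof of Corollary 1.3

We use the constant-gap case of the construction of Cohen et al.

**Theorem 4.2 ([CDI+13]; see also [KP20, Section 1.1]).** *For fixed $k\ge2$ and all sufficiently large $m$, one can construct in polynomial time a $k$-circuit of depth $O(\log m)$ that agrees with $\mathsf{THR}^{km+1}_{m+1}$ whenever the fraction of ones differs from $1/k$ by at least $1/(2k)$.*

Let $s$ be the least integer with $s\ge4k/\varepsilon^2$ and $s\equiv1\pmod k$. Theorem 1.2 gives a $k$-circuit $E$ on $s$ inputs, of depth $O(\log s\log\log s)$, that tests whether the fraction of ones exceeds $1/k$.

Let $p$ be the least prime that exceeds $s$, $4N/\varepsilon$, and a sufficiently large constant depending on $k$. For each $(a,b)\in\mathbb Z_p^2$, apply a copy of $E$ to the coordinates
$$\big((a+bt)\bmod p\big)\bmod N,\qquad t=1,\dots,s .$$

Let $\mu$ be the fraction of ones in the input. For uniform $(a,b)$, the sampled bits are pairwise independent. Their common expectation is within $N/p\le\varepsilon/4$ of $\mu$. By Chebyshev's inequality, their average differs from this expectation by at least $\varepsilon/2$ with probability at most $1/(\varepsilon^2s)\le1/(4k)$.

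If $|\mu-1/k|\ge\varepsilon$, it follows that at most a $1/(4k)$ fraction of the $p^2$ copies give the wrong answer. Repeat fewer than $k$ of the outputs so that their number is $1$ modulo $k$. The fraction of wrong answers remains at most $1/(2k)$.

The fraction of ones among these outputs is thus at most $1/(2k)$ or at least $1-1/(2k)$, according to the correct answer. Feed them to the circuit of Theorem 4.2. The total depth is $O(\log p+\log s\log\log s)$, as claimed. ∎

## References

[AKS83] M. Ajtai, J. Komlós, and E. Szemerédi. An $O(n\log n)$ sorting network. STOC, 1983.

[BH96] G. S. Brodal and T. Husfeldt. A communication complexity proof that symmetric functions have logarithmic depth. BRICS Report RS-96-1, 1996.

[CDI+13] G. Cohen, I. B. Damgård, Y. Ishai, J. Kölker, P. B. Miltersen, R. Raz, and R. D. Rothblum. Efficient multiparty protocols via log-depth threshold formulae. CRYPTO, 2013.

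[CLOW26] L. Chen, J. Li, I. C. Oliveira, and R. Williams. A theory for probabilistic polynomial-time reasoning. arXiv:2602.09302, 2026.

[DKP24] N. Dobrokhotova-Maikova, A. Kozachinskiy, and V. Podolskii. Towards simpler sorting networks and monotone circuits for majority. APPROX/RANDOM, 2024.

[FRPU94] U. Feige, P. Raghavan, D. Peleg, and E. Upfal. Computing with noisy information. SIAM Journal on Computing 23(5), 1994.

[HM00] M. Hirt and U. Maurer. Player simulation and general adversary structures in perfect multiparty computation. Journal of Cryptology 13(1), 2000.

[KP20] A. Kozachinskiy and V. Podolskii. Multiparty Karchmer–Wigderson games and threshold circuits. CCC, 2020. arXiv:2002.07444.

[KW90] M. Karchmer and A. Wigderson. Monotone circuits for connectivity require super-logarithmic depth. SIAM Journal on Discrete Mathematics 3(2), 1990.

[Sch92] L. J. Schulman. Communication on noisy channels: a coding theorem for computation. FOCS, 1992.

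[Val84] L. G. Valiant. Short monotone formulae for the majority function. Journal of Algorithms 5(3), 1984.
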